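# Non-preemptive buffer sharing has competitive ratio (1+o(1)) ln n / ln ln n

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shared-memory switch must accept or reject each packet on arrival, and may not evict accepted packets. Kesselman and Mansour gave a $(\ln N+2)$-competitive policy for $N$ ports and a deterministic lower bound of $\Omega(\log N/\log\log N)$. We close this gap. For buffer size $M$ and $n=\min\{N,M\}$, the optimal competitive ratio is $\ln n/(\ln\ln n\pm O(1))$, for both deterministic and randomized algorithms. The leading term is attained by a memoryless threshold rule. The upper bounds adapt the profit-splitting method that Antoniadis, Englert, Matsakis and Veselý introduced for the preemptive policy Longest Queue Drop.

## 1. Introduction

### The problem

A switch has $N$ output ports, each with a FIFO queue. The queues share a buffer of $M$ packets. In each time step, finitely many packets arrive one by one, each labelled with a port. The algorithm accepts or rejects each packet at once, and can accept only if the buffer is not full. Accepted packets cannot be evicted. Each step ends with a *round*, in which every nonempty queue transmits one packet.

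Let ALG and OPT be the numbers of packets accepted, and hence eventually transmitted, by an online algorithm and by an optimal offline solution. The algorithm is *$c$-competitive* if $\mathrm{OPT}\le c\,\mathbb E[\mathrm{ALG}]+b$ on every input, where $b$ does not depend on the input. Let $c_{\rm det}(N,M)$ and $c_{\rm rand}(N,M)$ be the optimal deterministic and randomized ratios, the latter against an oblivious adversary. Throughout, $n=\min\{N,M\}$.

### Previous results

Kesselman and Mansour [1] proved that their Harmonic policy is $(\ln N+2)$-competitive, and that every deterministic policy has ratio $\Omega(\log N/\log\log N)$. Addanki, Dallot, Kellerhals, Pacut and Schmid [2] simplified the upper bound in 2025 and describe it as the best known. The same bounds are quoted in September 2026 in [4]. I know of no earlier superconstant lower bound for randomized algorithms.

A better analysis of Harmonic cannot close the gap. It accepts at most $M/(1+\ln N)$ packets from a burst of $M$ packets to one port.

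If eviction is allowed, constant ratios are possible. Antoniadis, Englert, Matsakis and Veselý [3] gave the bound 1.6918 for Longest Queue Drop. Davydow and Nikolenko [4] repaired a step in that proof and improved the bound to 1.683652. Neither paper studies the non-preemptive problem.

### New results

**Theorem 1.** For all $N$ and $M$ with $n=\min\{N,M\}$ sufficiently large,
$$
\frac{\ln n}{\ln\ln n+1+o(1)}\;\le\; c_{\rm rand}(N,M)\;\le\; c_{\rm det}(N,M)\;\le\;\frac{\ln n}{\ln\ln n-3}.
$$
Moreover, the ratio $(1+o(1))\ln n/\ln\ln n$ is achieved by a deterministic rule that looks only at the length of the packet's queue and the total buffer occupancy.

The $o(1)$ terms depend only on $n$, and the upper bounds hold with $b=0$. Thus Harmonic is not asymptotically optimal, and randomization does not improve even the leading constant.

### The method

The analysis in [3] pays for the extra packets of the optimum by splitting the online profit into two parts. A *private* part stays with the queue that earned it, and covers queues with few extra packets. A *shared* part is divided among all extra packets waiting in the optimal buffer. It covers queues with many extra packets, because those packets wait a long time.

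We use this idea to design algorithms. Suppose we reject a packet at queue length $\ell$. A private share of $r$ per packet pays for $r\ell$ extra packets. So the rejection is safe if the switch is already committed to enough transmissions in the next $r\ell$ steps, rather than the next $\ell$ steps. Memory then has to be reserved for only about $\log_r n$ scales of queue length, and the ratio is about $r+\log_r n$.

From [3] we also take the reduction to the last overflow of each busy period. We use none of its lemmas, and all proofs below are self-contained. Thresholds that depend on total occupancy go back to Choudhury and Hahne [5], whose threshold is linear. Exponential prices for admission control go back to Awerbuch, Azar and Plotkin [6].

## 2. Preliminaries

Both of our algorithms have a real parameter $R\ge1$, which must satisfy
$$
\delta:=1-\frac{1+\ln(nR)}{R}>0 .
$$
We put $A=M/R$. In the end we will take $R=\ln n+\sqrt{\ln n}$. Write $s_q$ for the length of online queue $q$, $S=\sum_q s_q$ for the occupancy, and $x^+=\max\{x,0\}$.

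### Packets that meet a full buffer

We will show that both algorithms always satisfy
$$
S\le k+A\bigl(1+\ln(kR)\bigr)\qquad\text{when exactly $k\ge1$ queues are nonempty.}\tag{1}
$$

**Lemma 2.** If (1) holds, the optimum accepts at most $\mathrm{ALG}/\delta$ packets that arrive while the online buffer is full.

*Proof.* We always have $k\le n$. If $S=M$, then (1) gives $M\le k+(1-\delta)M$. So the algorithm transmits at least $\delta M$ packets in that step. The optimum accepts at most $M$ packets in any step. ∎

Both algorithms discard such packets without changing state. In the competitive analyses we delete these packets from the input and from the optimal solution. The remaining offline solution $O$ is feasible, and
$$
\mathrm{OPT}\le |O|+\mathrm{ALG}/\delta. \tag{2}
$$

### Episodes

The following definitions also apply to a *fluid* process. Such a process admits an amount in $[0,1]$ of each packet, and in each round a queue of length $f$ transmits $\min\{f,1\}$.

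For each port, cut time after every round that leaves its online queue empty. The pieces are the *episodes* of that port. For an episode $i$, consider the packets that arrive at its port during it. Let $a_i$ be the amount admitted online, and $o_i$ the number accepted by $O$. The *excess* of the episode is $x_i=(o_i-a_i)^+$. Summing over all episodes of all ports gives
$$
|O|\le\sum_i a_i+\sum_i x_i. \tag{3}
$$

If $x_i>0$, some packet of the episode is not admitted in full. The *critical moment* of the episode is the moment just after both solutions have processed the last such packet. Let $\ell_i$ be the online queue length at that moment. Episodes with $x_i=0$ have no critical moment.

**Lemma 3.** At the critical moment of episode $i$, the buffer of $O$ holds at least $\ell_i+x_i$ packets of that episode.

*Proof.* Let $a$ and $o$ be the parts of $a_i$ and $o_i$ accumulated so far. All later packets of the episode are admitted in full, so $o-a\ge x_i$.

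Suppose $t$ rounds have occurred in the episode. None of them emptied the online queue, so $\ell_i=a-t$. The solution $O$ has transmitted at most $t$ of its $o$ packets. It therefore holds at least $o-t\ge \ell_i+x_i$ of them. ∎

### The payment function

For $x\ge0$ and $z>0$, define
$$
\Psi(x,z)=\int_0^x\ln(1+t/z)\,dt=(x+z)\ln(1+x/z)-x .
$$
A closely related expression occurs in [3]. With $w=x/z$,
$$
\partial_x\Psi=\ln(1+w),\qquad \partial_z\Psi=\ln(1+w)-w\le0. \tag{4}
$$
Comparing integrands gives
$$
\Psi(x,z)-\Psi(x,z')\le x\ln(z'/z)\qquad\text{for } z'\ge z. \tag{5}
$$
For $v\ge0$, the concave function $x\mapsto vx-\Psi(x,z)$ is maximized at $x=z(e^v-1)$. Hence
$$
vx\le\Psi(x,z)+(e^v-1-v)\,z. \tag{6}
$$

## 3. A memoryless algorithm

**Algorithm EXP.** Accept a packet for port $q$ if and only if $S<M$ and
$$
s_q<H,\qquad\text{where } H=M e^{-S/A}.
$$

**Theorem 4.** For every $v>0$, EXP satisfies
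$$
\mathrm{OPT}\le\Bigl(\frac{R+e^v-1}{v}+\frac1\delta\Bigr)\mathrm{ALG}.
$$

*Proof.* **An invariant.** For an integer $t\in[1,M]$, let $X_t=\sum_q(s_q-t)^+$. We claim that at all times
$$
X_t\le A\ln(M/t). \tag{7}
$$
The quantity $X_t$ increases only when a packet joins a queue with $s_q\ge t$. Just before this happens we have $t<H$, and so $S<A\ln(M/t)$. At that moment we also have $X_t\le S-t\le S-1$. So (7) still holds after the acceptance.

If $k$ queues are nonempty, then $S\le kt+X_t$. Taking $t=\lceil A/k\rceil$ in (7) proves (1).

Now consider any moment, and let $H$ be the current threshold. Since nothing is evicted, the number of packets EXP transmits in the next $t\le M$ rounds is at least
$$
\sum_q\min\{s_q,t\}=S-X_t\ge A\ln(M/H)-A\ln(M/t)=A\ln(t/H). \tag{8}
$$

The sums below range over episodes with $x_i>0$. Here $x_i$ and $\ell_i$ are integers. At the critical moment a packet has just failed the threshold test, so $\ell_i\ge H>0$.

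**Private profit.** EXP transmits the $\ell_i$ packets in the queue at the critical moment. Different episodes have different packets, so
$$
\sum_i\ell_i\le\mathrm{ALG}. \tag{9}
$$

**Shared profit.** At the critical moment of episode $i$, rank the packets of that episode in the buffer of $O$ by departure time. Mark those of ranks $\ell_i+1,\dots,\ell_i+x_i$. By Lemma 3 these packets exist, and $\ell_i+x_i\le M$.

In each round, divide the number of packets that EXP transmits equally among the marked packets that $O$ holds at the start of the round, if there are any. There are at most $M$ recipients.

The marked packet of rank $\ell_i+j$ takes part in at least the next $\ell_i+j$ rounds after its critical moment. By (8) and $H\le\ell_i$, it receives at least $(A/M)\ln(1+j/\ell_i)$. Summing over $j=1,\dots,x_i$, episode $i$ receives at least $\Psi(x_i,\ell_i)/R$. Therefore
$$
\sum_i\Psi(x_i,\ell_i)\le R\cdot\mathrm{ALG}. \tag{10}
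$$

Combining (6), (9) and (10) gives $v\sum_i x_i\le(R+e^v-1-v)\,\mathrm{ALG}$. The theorem now follows from (2) and (3). ∎

## 4. A sharper algorithm

In Theorem 4, the private share contributes the term $e^v$ on top of the shared term $R$. Balancing the two loses $\ln\ln\ln n$ in the denominator of the ratio. The next algorithm removes this loss by financing the private share out of the shared one.

### 4.1 Algorithm DISCOUNT

The algorithm simulates a fluid process and rounds it. The process keeps a threshold $H$, initially $M$. For each port $p$ it keeps a fluid queue length $f_p$ and a *discounted load* $d_p$, both initially $0$. Packets that arrive when the real buffer is full are discarded and not shown to the process.

**Arrival at port $q$.** Admit fluid continuously. As the admitted amount $u$ grows from $0$,
$$
\frac{\mathrm df_q}{\mathrm du}=1,\qquad 
\frac{\mathrm dH}{\mathrm du}=-\frac HA,\qquad 
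\frac{\mathrm d d_p}{\mathrm du}=\mathbf 1[p=q]-\frac{d_p}{A}\quad\text{for all }p .
$$
Stop as soon as $u=1$ or $d_q=H$. Explicitly, the admitted amount is $\min\{1,\,A\ln(1+(H-d_q)/A)\}$, evaluated just before the arrival.

**Round.** Set $f_p\leftarrow(f_p-1)^+$ for all $p$. Set $d_p\leftarrow0$ for every $p$ that now has $f_p=0$. Set $H\leftarrow\min\{H+1,M\}$.

**Rounding.** Let $F_q$ be the total fluid admitted at port $q$ so far. The real algorithm accepts a packet exactly when its arrival increases $\lceil F_q\rceil$.

An arrival increases $\lceil F_q\rceil$ by at most one. So the total admitted fluid $F=\sum_qF_q$ satisfies $F\le\mathrm{ALG}$. The process maintains
$$
0<H\le M,\qquad 0\le d_p\le H,\qquad \sum_p d_p\le A. \tag{11}
$$
Indeed, during an admission at $q$, the ratio $d_p/H$ is constant for $p\ne q$, and $\sum_p d_p$ has derivative $1-\sum_p d_p/A$. Rounds clearly preserve (11).

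**Theorem 5.** If $\ln R>2.9$, then DISCOUNT satisfies
$$
\mathrm{OPT}\le\Bigl(1+\frac{R}{\ln R-2.9}+\frac1\delta\Bigr)\mathrm{ALG}.
$$

In this section, episodes refer to the fluid queues.

### 4.2 Memory use

**Lemma 6.** At every moment, any $k\ge1$ ports together hold at most $A\ln\bigl(k(1+R)\bigr)$ fluid. Consequently DISCOUNT satisfies (1).

*Proof.* Fix the moment and the $k$ ports. Replay the process up to that moment while maintaining a set $Q$, initially empty. Each of the $k$ ports joins $Q$ at the start of its episode that contains the fixed moment. Ports that join at the same time are added one by one. Put
$$
B=A+\sum_{p\in Q}(H-d_p),\qquad Z=\sum_{p\in Q}f_p+A\ln(B/A).
$$
By (11), $B\ge A$ and $B\ge|Q|H$. Initially $Z=0$. It changes as follows.

- *Admission at a port in $Q$.* Here $\mathrm dB/\mathrm du=-1-(B-A)/A=-B/A$, so $Z$ is constant.
- *Admission at another port.* Here $\mathrm dB/\mathrm du=-(B-A)/A\le0$, so $Z$ does not increase.
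- *A round.* No episode of a port in $Q$ ends. So $\sum_{p\in Q} f_p$ falls by exactly $|Q|$, and no $d_p$ with $p\in Q$ is reset. Thus $B$ grows by at most $|Q|$, and $A\ln B$ grows by at most $A|Q|/B\le|Q|$. Again $Z$ does not increase.
- *A port joins $Q$.* It has $f_p=d_p=0$, so $Z$ grows by $A\ln(1+H/B)$. For the first port this is at most $A\ln(1+R)$. If $Q$ already has $j\ge1$ ports, it is at most $A\ln(1+1/j)$.

The increases sum to at most $A\ln(k(1+R))$. Since $\sum_{p\in Q} f_p\le Z$, the first claim follows.

Next we show that $s_q<f_q+1$. Consider the latest step at whose start the real queue $q$ was empty. Let $F_q^0$ be the value of $F_q$ then, and let $t$ be the number of rounds since. The real queue transmitted a packet in each of these rounds, and the fluid queue transmitted at most $t$ in total. Hence
$$
s_q=\lceil F_q\rceil-\lceil F_q^0\rceil-t<F_q-F_q^0-t+1\le f_q+1 .
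$$
Sum this over the $k$ nonempty real queues and use $\ln(1+R)\le1+\ln R$. This gives (1). ∎

### 4.3 Proof of Theorem 5

**Residual excess.** For the analysis, give each episode a variable $y_i$, initially $0$. Let
$$
m=\sum_i y_i,\qquad z=\frac{mH}{M}.
$$
The variables change in three ways.

- At the critical moment of episode $i$, set $y_i\leftarrow x_i$.
- In a round that raises $H$ by $\sigma\in[0,1]$, set $y_i\leftarrow(y_i-\sigma)^+$ for all $i$.
- After each critical moment and each round, *prune*: while some $i$ has $0<y_i\le z$, set that $y_i$ to $0$ and recompute $m$ and $z$.

If a round has $\sigma<1$, then afterwards $H=M$ and $z=m$, so pruning sets every $y_i$ to zero. Hence, $t$ rounds after its critical moment, episode $i$ has $y_i\le(x_i-t)^+$. By Lemma 3, $O$ still holds at least this many packets of the episode. Therefore $m\le M$ at all times.

**The potential.** Let $D$ be the sum of $d_p$ over the ports whose current episode has not had a critical moment so far. By (11), $0\le D\le A$. Put $\kappa=1-\ln2$ and
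$$
\Phi=M\ln\frac MH\;-\sum_{i:\,y_i>0}\Psi(y_i,z)\;+\;\frac{\kappa\, mD}{A}.
$$
Informally, the first term stores online profit, and the second is the part of it promised to the waiting excess. The factor $m/M$ in $z$ reflects proportional sharing: when less excess is waiting, each unit receives more. The third term holds each port's private share until its critical moment.

We bound the change of $\Phi$ in each type of event.

**(a) Admitting fluid raises $\Phi$ by at most $R$ per unit.**

The first term has derivative $M/A=R$. Pruning left every positive $y_i$ above $z$. This remains true during admissions, because $\mathrm dz/\mathrm du=-z/A$. For $w=y_i/z\ge1$ we have $\ln(1+w)\le w\ln2$, so (4) gives
$$
\frac{\mathrm d}{\mathrm du}\Psi(y_i,z)=\frac{y_i-z\ln(1+y_i/z)}{A}\ge\frac{\kappa y_i}{A}.
$$
The second term of $\Phi$ thus falls at rate at least $\kappa m/A$. Since $\mathrm dD/\mathrm du\le1$, the third term rises at rate at most $\kappa m/A$.

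**(b) A round does not raise $\Phi$.**

The quantity $m$ does not increase. Neither does $D$, since a new episode starts with $d_p=0$. So the third term does not increase. If $m=0$, the claim is now clear.

Otherwise, let $H$, $y_i$ and $\mu=m/M\le1$ denote the values before the round. For $s\in[0,\sigma]$, interpolate by
$$
y_i(s)=(y_i-s)^+,\qquad z(s)=\mu(H+s),\qquad w_i=y_i(s)/z(s).
$$
By (4),
$$
\frac{\mathrm d}{\mathrm ds}\Psi\bigl(y_i(s),z(s)\bigr)=-(1-\mu)\ln(1+w_i)-\mu w_i\ge-w_i .
$$
Moreover, $\sum_i w_i\le m/z(s)=M/(H+s)$. Hence
$$
M\ln\frac{M}{H+s}-\sum_i\Psi\bigl(y_i(s),z(s)\bigr)
$$
is nonincreasing in $s$. The true new value of $z$ is at most $z(\sigma)$. Since $\Psi$ is nonincreasing in $z$, using the true value can only lower $\Phi$ further.

**(c) A critical moment with excess $x$ lowers $\Phi$ by at least $x\bigl(\ln(\kappa R)-1-\kappa\bigr)$.**

Let $m'=m+x$ and $z'=m'H/M$. If $m>0$, then by (5) the existing $\Psi$-terms fall by at most $m\ln(m'/m)\le x$ in total. If $m=0$, there are no such terms. A new term $\Psi(x,z')$ appears.

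The last packet was not admitted in full, so its port $q$ has $d_q=H$. Hence $D$ falls by $H$, and the third term of $\Phi$ changes by
$$
\frac\kappa A\bigl(m'(D-H)-mD\bigr)=\frac{\kappa xD}{A}-\kappa Rz'\le\kappa x-\kappa Rz'.
$$
Altogether,
$$
\Delta\Phi\le(1+\kappa)x-\Psi(x,z')-\kappa Rz'.
$$
The assumption $\ln R>2.9$ implies $\kappa R>1$. So (6) with $v=\ln(\kappa R)$ gives $\Psi(x,z')+\kappa Rz'\ge x\ln(\kappa R)$, which proves (c).

**(d) Pruning episode $i$ raises $\Phi$ by at most $(2\ln2-1)x_i$.**

Since $y_i\le z$, the removed term satisfies
$$
\Psi(y_i,z)\le\Psi(y_i,y_i)=(2\ln2-1)y_i\le(2\ln2-1)x_i.
$$
The resulting decrease of $m$ and $z$ can only lower $\Phi$. Each episode is pruned at most once.

**Summation.** Initially $\Phi=0$. After enough rounds beyond the last arrival, all $y_i$ are zero, and then $\Phi\ge0$. Adding (a)–(d) gives
$$
\bigl(\ln R+\ln\kappa-\kappa-2\ln2\bigr)\sum_i x_i\le RF .
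$$
Here $-\ln\kappa+\kappa+2\ln2=2.874\ldots<2.9$, and $\sum_i a_i=F\le\mathrm{ALG}$. The theorem follows from (2) and (3). ∎

## 5. The lower bound

**Theorem 7.** Let $r\ge2$ and $K\ge1$ be integers with $r^K\le n$. If a randomized algorithm is $c$-competitive, then
$$
\frac1c\le\frac1K+\frac1r+\frac7{r^2}.
$$
This holds even if the algorithm sees all arrivals of a step before deciding on them.

*Proof.* For $1\le j\le K$, put $n_j=r^{j-1}$, so that $n_j\le n/r$. At any moment, let $S_j$ be the *expected* number of packets in the online queues $1,\dots,n_j$. We use the standard device of letting the input depend only on expectations. These are determined by the algorithm and the input prefix, so the whole input is fixed in advance.

**The input.** The input is a sequence of iterations. Each has a level $j$, and the first has level $1$. In the first step of an iteration, $M$ packets arrive at each of the ports $1,\dots,n_j$. Consider $S_j$ just after these arrivals.

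- If $S_j>jM/K$, the iteration is a *climb*. It ends with this step, and the next level is $j+1$. This cannot happen when $j=K$.
- Otherwise, it is a *harvest*. It lasts $\lceil M/n_j\rceil$ steps in total, with no further arrivals. The next level is $\max\{j-1,1\}$.

Stop after the $h$-th harvest. There are at most $h+K$ climbs.

In each harvest, an offline solution can accept $M$ packets, spread evenly over the $n_j$ ports, and transmit them all before the harvest ends. So $\mathrm{OPT}\ge hM$.

**Losses.** Let $Y=S_j$, where $j$ is the current level. The arrivals of an iteration raise $Y$ by exactly the expected number of accepted packets. Define the *loss* of an iteration as the value of $Y$ just after its arrivals, minus the value of $Y$ after it has ended and the level has been updated. Since $Y$ starts at $0$ and never exceeds $M$,
$$
\mathbb E[\mathrm{ALG}]\le M+\text{(sum of all losses)}.
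$$

A climb from level $j$ has loss at most $n_j$. A harvest at level $1$ has loss at most $M/K$.

Now consider a harvest at level $j\ge2$. Let $I$ be the interval of steps from the most recent climb out of level $j-1$ through the end of this harvest. Just after the arrivals of that climb, $S_{j-1}>(j-1)M/K$. Because eviction is forbidden, $S_{j-1}$ falls by at most $n_{j-1}$ per step. Just after the arrivals of the harvest, $S_j\le jM/K$. So the loss of the harvest is at most
$$
M/K+n_{j-1}|I| .
$$
Account for the second term by charging $n_{j-1}$ to each step of $I$.

**Summing the charges.** For fixed $j$, these intervals are disjoint. The first step of each is a climb at level $j-1$, and all its other steps have level at least $j$.

A step of a harvest at level $l$ is therefore charged at most $n_1+\dots+n_{l-1}\le n_l/(r-1)$. Using $n_l\le M/r$, the whole harvest is charged at most
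$$
\frac{M+n_l}{r-1}\le M\,\frac{1+1/r}{r-1}\le M\Bigl(\frac1r+\frac4{r^2}\Bigr).
$$

A climb at level $l\le K-1$ is charged at most $n_1+\dots+n_l\le2n_l$. Together with its own loss, this is at most $3n_l\le3M/r^2$. Hence
$$
\mathbb E[\mathrm{ALG}]\le M+hM\Bigl(\frac1K+\frac1r+\frac4{r^2}\Bigr)+\frac{3(h+K)M}{r^2}.
$$
Compare this with $\mathrm{OPT}\ge hM$ and let $h\to\infty$. ∎

## 6. Proof of Theorem 1

Let $L=\ln n$ be large.

**Lower bound.** Apply Theorem 7 with $r=\lceil L\rceil$ and $K=\lfloor L/\ln r\rfloor$. This gives
$$
\frac1{c_{\rm rand}}\le\frac{\ln L+1+O\bigl((\ln L)^2/L\bigr)}{L}.
$$

**Upper bound.** Take $R=L+\sqrt L$. Then $\delta=(\sqrt L-1-\ln R)/R$ is positive, and $1/\delta=O(\sqrt L)$. By Theorem 5, DISCOUNT has ratio at most
$$
\frac{L}{\ln L-2.9}+O(\sqrt L).
$$
For large $L$ this is at most $L/(\ln L-3)$, because the two fractions differ by $\Theta(L/\ln^2L)$.

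**The memoryless rule.** With the same $R$, take $v=\ln R-\ln\ln R$ in Theorem 4. Then $e^v=o(R)$ and $v=(1-o(1))\ln L$. So EXP has ratio $(1+o(1))L/\ln L$. ∎

Theorem 1 leaves undetermined the bounded term in the denominator, which lies between $-3$ and $1+o(1)$.
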